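\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\n}{\mathbf n}
\newcommand{\ph}{\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\title{\sc Global weak solutions to a multiphase Cahn--Hilliard--Brinkman tumor model with singular potentials, nonlinear chemotaxis and vanishing cell species}
\author{Claude}
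\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knopf and Signori constructed weak solutions to a multiphase Cahn--Hilliard--Brinkman model for stratified tumors. Their theorem requires an affine chemotactic coupling and a potential of quadratic growth, or of at most quartic growth if the source term damps the chemical potential. We extend it, with the same boundary conditions and with solution-dependent mobility tensors, to nonlinear couplings, to polynomial potentials of any degree, and to logarithmic and obstacle potentials on the Gibbs simplex. With damping, the convex part of the potential is arbitrary. Without damping, the growth restriction is replaced by a pointwise compatibility condition between sources and potential and a mild convexity condition. Every initial datum of finite energy is admitted, and cell species may be absent initially or die out. At such times the chemical potential is defined relative to the face of the simplex spanned by the remaining species. We also pass to the Darcy limit. All equations are recovered there, except that the boundary condition for the nutrient may contain a defect measure.
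\end{abstract}

\section{Introduction}

A solid tumor that outgrows its nutrient supply develops layers of proliferating, quiescent and necrotic tissue. Multiphase diffuse interface models, such as the one derived in \cite{GLNS}, assign a volume fraction to each of these cell types. An existence theory for such a model should keep the volume fractions between zero and one, which calls for a singular potential. It should also allow a cell type to be absent, since a young tumor has no necrotic core. This paper provides such a theory for the model of Knopf and Signori \cite{KS}.

\paragraph{The multiphase model.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, have boundary $\Gamma$ and outer unit normal $\n$. We set $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$ and consider
\begin{subequations}\label{SYS}
\begin{alignat}{2}
\Div v&=S_v&&\quad\text{in }Q,\\
-\Div\T(\ph,v,p)+\nu v&=(\nabla\ph)^\top\mu+(\nabla\sigma)^\top\omega&&\quad\text{in }Q,\\
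\partial_t\ph+\Div(\ph\otimes v)&=\Div(\CC\nabla\mu)+\Lambda_\ph-\Theta_\ph\mu&&\quad\text{in }Q,\\
\mu&\in-\Delta\ph+\partial\Phi(\ph)+\nabla\Pi(\ph)+N_\ph(\ph,\sigma)&&\quad\text{in }Q,\label{SYS:mu}\\
\partial_t\sigma+\Div(\sigma\otimes v)&=\Div(\DD\nabla\omega)-\Lambda_\sigma+\Theta_\sigma\mu,\qquad\omega=N_\sigma(\ph,\sigma)&&\quad\text{in }Q,\\
\partial_\n\ph=0,\quad(\CC\nabla\mu)\n&=0,\quad(\DD\nabla\omega)\n=S_\Gamma,\quad\T(\ph,v,p)\n=0&&\quad\text{on }\Sigma,\\
\ph(0)&=\ph^0,\quad\sigma(0)=\sigma^0&&\quad\text{in }\Omega.
\end{alignat}
\end{subequations}
The symbols have the following meaning.
\begin{itemize}
\item The vector $\ph\in\R^L$ collects the volume fractions of the tumor cell types, and $\mu\in\R^L$ their chemical potentials. Healthy tissue has the volume fraction $\ph_0=1-\sum_{i=1}^L\ph_i$. The multi-well potential $\Psi=\Phi+\Pi$ consists of a convex part $\Phi$ and a differentiable perturbation $\Pi$.
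\item The vector $\sigma\in\R^M$ collects the nutrient densities. The chemical free energy density $N$, with partial gradients $N_\ph$ and $N_\sigma$, accounts for chemotaxis.
\item The velocity $v$ and the pressure $p$ determine the stress $\T=2\eta(\ph)\D v+(\lambda(\ph)\Div v-p)I$, where $\D v$ is the symmetric gradient. As in \cite{KS}, the system is called (MCHB) if $\eta>0$ (Brinkman) and (MCHD) if $\eta=\lambda=0$ (Darcy).
\item The mobility tensors $\CC,\DD$ and the source coefficients $S_v,S_\Gamma,\Lambda_\ph,\Lambda_\sigma,\Theta_\ph,\Theta_\sigma$ are functions of $(\ph,\sigma)$.
\end{itemize}
The free energy is $\iO\frac12|\nabla\ph|^2+\Psi(\ph)+N(\ph,\sigma)$. The parameters $\gamma$ and $\varepsilon$ of \cite{KS} have been removed by dividing the energy by $\gamma\varepsilon$ and renaming the coefficients.

\paragraph{Earlier work.}
The energy balance of \eqref{SYS} contains products of the sources with $\mu$, while the dissipation controls only $\nabla\mu$. As Garcke and Lam explain in \cite[Sect.~7]{GL}, estimating the mean of $\mu$ from \eqref{SYS:mu} then leads to potentials of quadratic growth. The existence theorem \cite[Thm.~3.5]{KS}, which extends the two-phase result of Ebenbeck and Garcke \cite{EG}, has this restriction. It allows quartic growth only if $\Theta_\ph$ is uniformly positive definite. It also requires $N_\ph$ and $N_\sigma$ to be affine, although nonlinear couplings are proposed in \cite[Sect.~2.2]{KS}.

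One way to reach singular potentials is to change the boundary conditions. Colli, Gilardi, Signori and Sprekels \cite{CGSS} treat $L=M=1$ with a prescribed divergence and a Dirichlet condition for $\mu$. Frigeri, Lam, Rocca and Schimperna \cite{FLRS} treat a Darcy model with $L=2$, constant mobilities and a quasi-static nutrient. They let the total flux vanish on $\Gamma$, choose sources that keep the mean of $\ph$ inside the simplex, and point out that the no-flux condition for $\mu$ seems difficult.

With the boundary conditions of \eqref{SYS}, the closest result that we know is due to Ebenbeck and Lam \cite{EL}. They handle the scalar logarithmic and obstacle potentials for constant mobility, a bounded quasi-static nutrient, and sources that point strictly inward at the pure phases. Pure initial states for scalar Cahn--Hilliard equations with suitable reaction terms are studied in \cite{GSS}. See also \cite{GLNS2} for polynomial potentials in a scalar model with sources, and \cite{AS} for a multi-species model of Keller--Segel type.

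\paragraph{Contributions.}
Theorem~\ref{THM:B} contains \cite[Thm.~3.5]{KS}. It admits nonlinear chemotaxis and gives global solutions in three situations:
\begin{enumerate}
\item[(I)] $\Theta_\ph$ is uniformly positive definite, and $\Phi$ is any lower semicontinuous convex function whose domain has interior points.
\item[(II)] $\Phi$ is finite, for instance a polynomial of any degree, and $\Theta_\ph$ may degenerate or vanish.
\item[(III)] $\Theta_\ph$ and $\Theta_\sigma$ vanish, and $\Phi$ is a singular potential on a polytope. The sources need not point strictly inward, and the mean of $\ph$ may lie on the boundary of the polytope.
\end{enumerate}
In (II) and (III) we assume the pointwise conditions \eqref{POW} and \eqref{COMP} below. Uniqueness is not addressed.

The proof has two main new ingredients. The first is that convexity of a power $\Phi^\theta$ with $\theta<1$ passes to the Moreau envelopes of $\Phi$ and bounds the capillary force without any information on the mean of $\mu$ (Lemma~\ref{LEM:POW}). The second is a compactness argument for chemical potentials that works face by face on a polytope (Proposition~\ref{PROP}). With it, the mean of $\ph$ no longer has to be kept away from the boundary.

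Several other devices are known. We lift the divergence as in \cite{EG,KS}, and we follow \cite{EL} in splitting $\mu$ into a subgradient and a remainder before multiplying by the sources. Testing a subgradient with $\ph$ minus its mean goes back to \cite{KNP,MZ}. The use of $\omega$ as the discrete unknown is familiar from entropy methods \cite{AL,J}. Darcy solutions are obtained from Brinkman solutions in \cite{EG2,EL,KS}.

\paragraph{Structure of this paper.}
Section~\ref{SEC:EX} applies the results to a tumor with three layers. Section~\ref{SEC:MA} contains the tools, the assumptions and the main theorems. The existence theorem is proved in Section~\ref{SEC:B} and the Darcy limit in Section~\ref{SEC:D}.

\section{A concrete model with four cell species}\label{SEC:EX}

Let $L=3$ and $M=1$, and let $\ph_1,\ph_2,\ph_3$ describe proliferating, quiescent and necrotic cells. We check the assumptions of Section~\ref{SEC:ASS} for the model of \cite[Sect.~2]{KS}. For $q\in\R^3$ put $q_0=1-q_1-q_2-q_3$, and let $K=\{q:q_0,\dots,q_3\ge0\}$ be the Gibbs simplex.

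\subsection{The potential}
For $a\ge0$ let
\[
\Phi(q)=1+a\sum_{i=0}^3(1+q_i\log q_i)\quad\text{on }K,\qquad\Phi=\infty\quad\text{outside }K,
\]
and let $\Pi$ be a quadratic polynomial. This gives the obstacle potential for $a=0$ and the logarithmic potential for $a>0$. For $z\in\R^3$ and $z_0=-z_1-z_2-z_3$, we have in the interior of $K$
\[
(\nabla\Phi\cdot z)^2\le a^2\Big(\sum_{i=0}^3q_i\log^2q_i\Big)\Big(\sum_{i=0}^3\frac{z_i^2}{q_i}\Big)\le4a\,\Phi\,\nabla^2\Phi z\cdot z .
\]
Hence $\Phi^\theta$ is convex whenever $4a(1-\theta)\le1$, which gives \eqref{POW}.

\subsection{The source terms}
Let $\Theta_\ph=0$ and $\Theta_\sigma=0$. With positive rates $c_Q,c_A,c_D,c_C,c_B,c_\Gamma$, constants $\sigma_\Omega,\sigma_\Gamma$ and a bounded continuous proliferation function $P$, we take
\begin{gather*}
\Lambda_\ph=\big(q_1P(s)-c_Qq_1,\ c_Qq_1-c_Aq_2,\ c_Aq_2-c_Dq_3\big)^\top,\qquad S_v=q_1P(s)-c_Dq_3,\\
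\Lambda_\sigma=c_Cq_1s-c_B(\sigma_\Omega-s),\qquad S_\Gamma=c_\Gamma(\sigma_\Gamma-s).
\end{gather*}
Since only $q\in K$ matters, the volume fractions need not be truncated.

Put $R=\Lambda_\ph-qS_v$ and $R_0=-R_1-R_2-R_3=-q_0S_v$. Then $R_i\ge-Cq_i$ on $K\times\R$ for $i=0,\dots,3$. Thus $R$ lies in the tangent cone of $K$, and for $a=0$ we get $R\cdot\xi\le0$ for all $\xi\in\partial\Phi(q)$. For $a>0$, the subdifferential is empty on $\partial K$, and in the interior $R\cdot\nabla\Phi=a\sum_{i=0}^3R_i\log q_i\le C$. In both cases \eqref{COMP} holds.

\subsection{The chemical free energy density}
On $K\times\R$ let
\[
N(q,s)=\tfrac{\chi_\sigma}2s^2-\chi_\ph sq_1-f(s)q_2-g(s)q_3 .
\]
Here $\chi_\sigma>0$, and $f,g\in C^2(\R)$ have bounded first and second derivatives with $\sup f''<\chi_\sigma$ and $\sup g''<\chi_\sigma$. These inequalities say exactly that $N_{\sigma\sigma}$ is uniformly positive on $K\times\R$.

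To extend $N$, mollify the projection onto the closed $r$-neighborhood of $K$ with a radial kernel of radius $r$. The resulting smooth Lipschitz map $\varrho$ is the identity on $K$ and takes values within distance $r$ of $K$. For small $r$, the function $N(\varrho(q),s)$ satisfies {\bf A3}.

Theorem~\ref{THM:B} therefore gives a global solution with values in $K$ for every $K$-valued $\ph^0\in H^1$ and every $\sigma^0\in L^2$. In particular, we may start from $\ph^0_2=\ph^0_3=0$. By \eqref{EXT}, quiescent and necrotic cells are present at almost every time at which proliferating cells are present.

\section{Mathematical analysis}\label{SEC:MA}

\subsection{Notation}
We use the same symbols for spaces of scalar and of vector-valued functions on $\Omega$, and we abbreviate $L^r(0,T;X)$ by $L^r(X)$. The $L^2(\Omega)$ norm is $\|\cdot\|$, the spatial mean of $u$ is $\bar u$, and $H^2_\n=\{u\in H^2:\partial_\n u=0\text{ on }\Gamma\}$. A function of $(q,s)\in\R^L\times\R^M$ has \emph{linear growth} if it is bounded by $C(1+|q|+|s|)$. Subsequences are not relabeled.

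\subsection{Auxiliary results}
We use Korn's inequality, the embeddings of $H^1$ into $L^6$ and $L^4(\Gamma)$, elliptic regularity for the Laplacian, and the interpolation inequality
\begin{equation}\label{INT}
\|u\|_{L^3}+\|u\|_{L^2(\Gamma)}\le C\|u\|^{1/2}\|u\|_{H^1}^{1/2}.
\end{equation}
For $\sigma,v,z\in H^1$, integration by parts gives
\begin{equation}\label{IBP}
\iO(\nabla\sigma)v\cdot z=\iG(\sigma\cdot z)(v\cdot\n)-\iO\big(\sigma\cdot(\nabla z)v+(\sigma\cdot z)\Div v\big),
\end{equation}
and therefore
\begin{equation}\label{CONV}
\|(\nabla\sigma)v\|_{(H^1)'}\le C\|\sigma\|^{1/2}\|\sigma\|_{H^1}^{1/2}\|v\|_{H^1}.
\end{equation}

We also use the Aubin--Lions--Simon lemma \cite[Cor.~4]{Si}. Let $X\subset B\subset Z$ be Banach spaces, the first embedding being compact. A sequence bounded in $L^2(X)$ with time derivatives bounded in $L^1(Z)$ is relatively compact in $L^2(B)$. A sequence bounded in $L^\infty(X)$ with time derivatives bounded in $L^r(Z)$, $r>1$, is relatively compact in $C([0,T];B)$.

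Let $\mathcal Bg=\nabla\psi$, where $\Delta\psi=g$ in $\Omega$ and $\psi=0$ on $\Gamma$. Then $\Div\mathcal Bg=g$, and $\mathcal B$ is bounded from $L^2$ to $H^1$ and from $L^4$ to $W^{1,4}\subset L^\infty$.

\begin{lemma}[The Brinkman problem]\label{LEM:BR}
Let $\eta,\lambda\in L^\infty(\Omega)$ satisfy $0<\eta_0\le\eta\le\eta_1$ and $0\le\lambda\le\eta_1$. For $f\in(H^1)'$ and $g\in L^2$ there is a unique pair $(v,p)\in H^1\times L^2$ with $\Div v=g$ and
\[
\iO2\eta\D v:\D w+(\lambda g-p)\Div w+\nu v\cdot w=\langle f,w\rangle\quad\text{for all }w\in H^1 .
\]
The velocity depends continuously on $(\eta,f,g)\in L^\infty\times(H^1)'\times L^2$ and does not depend on $\lambda$. With $C$ independent of $\eta_0$,
\begin{equation}\label{PRESS}
\|p\|\le C\big(\|\sqrt\eta\,\D v\|+\|v\|+\|g\|+\|f\|_{(H^1)'}\big).
\end{equation}
\end{lemma}
\begin{proof}
The Lax--Milgram lemma and Korn's inequality, applied on the solenoidal fields in $H^1$, give $v-\mathcal Bg$ and its continuous dependence. Since $\Div:H^1\to L^2$ is onto, the closed range theorem gives a unique $p$. Choosing $w=\mathcal Bp$ yields \eqref{PRESS}.
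\end{proof}

Next, let $\Phi:\R^L\to[1,\infty]$ be proper, convex and lower semicontinuous. For $\alpha\in(0,1]$, its Moreau envelope is $\Phi_\alpha(q)=\min_b\{\Phi(b)+|q-b|^2/(2\alpha)\}$, and $J_\alpha q$ denotes the minimizer. By \cite[Ch.~II]{Br}, $\Phi_\alpha$ is convex with Lipschitz gradient, $J_\alpha$ is $1$-Lipschitz, and
\begin{equation}\label{YOS}
\nabla\Phi_\alpha(q)=\frac{q-J_\alpha q}\alpha\in\partial\Phi(J_\alpha q),\qquad
\Phi_\alpha(q)=\Phi(J_\alpha q)+\frac\alpha2|\nabla\Phi_\alpha(q)|^2\le\Phi(q).
\end{equation}
In particular, $|J_\alpha q|\le|q|+C$ uniformly in $\alpha$.

\begin{lemma}[Chain rule]\label{LEM:CH}
Let $u\in H^1$ and $\xi\in L^2$ satisfy $\Phi(u)\in L^1$ and $\xi\in\partial\Phi(u)$ a.e. Then $\Phi(u)\in W^{1,1}$ and $\nabla[\Phi(u)]=(\nabla u)^\top\xi$.
\end{lemma}
\begin{proof}
On an interval this is \cite[Lemme~3.3]{Br}. Apply it on almost every segment parallel to a coordinate axis.
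\end{proof}

\begin{lemma}[Convex powers]\label{LEM:POW}
Suppose that $\Phi^\theta$ is convex for some $\theta\in[\frac12,1)$. For $u\in H^1$ put $\xi=\nabla\Phi_\alpha(u)$ and $y=\Phi_\alpha(u)^{1/2}$. Then $\xi,y\in H^1$, and a.e.\ in $\Omega$
\[
(\nabla u)^\top\xi=2y\nabla y,\qquad\nabla\xi:\nabla u\ge4(1-\theta)|\nabla y|^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{YOS}, the $C^1$ function $\Phi_\alpha^{1/2}$ is Lipschitz. This gives the regularity and the identity. With $|\cdot|_{1/\theta}$ denoting the $\ell^{1/\theta}$ norm on $\R^2$, we have
\[
\Phi_\alpha(q)^\theta=\inf_b\big|\big(\Phi(b)^\theta,\ (2\alpha)^{-\theta}|q-b|^{2\theta}\big)\big|_{1/\theta}.
\]
Both entries are nonnegative and convex in $(q,b)$. So is their norm, and hence $\Phi_\alpha^\theta$ is convex. The locally Lipschitz map $\Phi_\alpha^{\theta-1}\nabla\Phi_\alpha$ is therefore monotone. Taking difference quotients on lines where $u$ is absolutely continuous, we obtain
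\[
0\le\partial_j\big[\Phi_\alpha(u)^{\theta-1}\xi\big]\cdot\partial_ju
=\Phi_\alpha(u)^{\theta-1}\Big(\partial_j\xi\cdot\partial_ju-(1-\theta)\frac{(\xi\cdot\partial_ju)^2}{\Phi_\alpha(u)}\Big)\quad\text{a.e.}
\]
The last fraction equals $4(\partial_jy)^2$. Summing over $j$ proves the inequality.
\end{proof}

\subsection{Assumptions}\label{SEC:ASS}
\begin{enumerate}
\item[\bf A1] The domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and smooth, and $T,\nu>0$.

\item[\bf A2] The function $\Phi:\R^L\to[1,\infty]$ is convex and lower semicontinuous, and $K=\{\Phi<\infty\}$ has nonempty interior. The function $\Pi\in C^1(\R^L)$ has a gradient of linear growth. (The bound $\Phi\ge1$ can always be arranged by moving an affine function into $\Pi$.)

\item[\bf A3] The function $N\in C^2(\R^L\times\R^M)$ has a gradient of linear growth. The matrices $N_{\sigma\sigma}$ and $N_{\sigma\ph}$ are bounded, and $N_{\sigma\sigma}$ is uniformly positive definite. For some $c_0>0$,
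\begin{equation}\label{COER}
\Psi(q)+N(q,s)\ge c_0(|q|^2+|s|^2)-C .
\end{equation}

\item[\bf A4] The tensors $\CC$ and $\DD$ are continuous, bounded and uniformly positive definite on $\overline K\times\R^M$.

\item[\bf A5] The viscosities are continuous on $\overline K$, with $0<\eta_0\le\eta\le\eta_1$ and $0\le\lambda\le\eta_1$.

\item[\bf A6] The source coefficients are continuous on $\overline K\times\R^M$. The functions $S_v,\Theta_\ph,\Theta_\sigma$ are bounded, and $\Lambda_\ph,\Lambda_\sigma,S_\Gamma$ have linear growth.
\end{enumerate}
We abbreviate
\[
R(q,s)=\Lambda_\ph-qS_v,\qquad Y(q,s)=-\Lambda_\sigma-sS_v,\qquad\pi(q,s)=\nabla\Pi(q)+N_\ph(q,s).
\]
The last assumption refers to two conditions. The first is
\begin{equation}\label{POW}
\Phi^\theta\text{ is convex for some }\theta\in[\tfrac12,1).
\end{equation}
The second is that, for some $\kappa>0$ and all $q\in K$, $s\in\R^M$ and $\xi\in\partial\Phi(q)$,
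\begin{equation}\label{COMP}
(R-\Theta_\ph\xi)\cdot\xi+\kappa\big(|\Theta_\ph\xi|^2+|\Theta_\ph^\top\xi|^2+|\Theta_\sigma\xi|^2\big)\le C\big(\Phi(q)+|q|^2+|s|^2\big).
\end{equation}
\begin{enumerate}
\item[\bf A7] One of the following holds.
\begin{enumerate}
\item[(I)] $\Theta_\ph z\cdot z\ge\kappa_0|z|^2$ for some $\kappa_0>0$ and all $z\in\R^L$.
\item[(II)] $K=\R^L$, and \eqref{POW} and \eqref{COMP} hold.
\item[(III)] $K$ is a compact polytope, $\Phi|_K$ is continuous, $\Theta_\ph=0$, $\Theta_\sigma=0$, and \eqref{POW} and \eqref{COMP} hold.
\end{enumerate}
\end{enumerate}

\begin{remark}\label{REM}
(a) The hypotheses of \cite{KS} imply {\bf A1}--{\bf A7}. Their alternative A8.1 falls under (I). Their alternative A8.2 falls under (II) with $\Phi\equiv1$ and $\Pi=\Psi-1$. Their smallness condition A9 on $\varepsilon$ gives \eqref{COER} by Young's inequality. If $\Phi(q)/|q|^2\to\infty$ as $|q|\to\infty$, then \eqref{COER} follows from {\bf A2} and the rest of {\bf A3}, so no smallness is needed.

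(b) Let $\Psi$ be a polynomial of degree $\rho>2$ with $\nabla^2\Psi\ge(c|q|^{\rho-2}-C)I$. For large $C'$, the function $\Phi=\Psi+C'(1+|q|^2)$ satisfies $\Phi\nabla^2\Phi\ge c'\,\nabla\Phi\otimes\nabla\Phi$, and hence \eqref{POW}. For the quartic potential $\sum_{i=0}^Lq_i^2(1-q_i)^2$ one can take $\Phi=1+\sum_{i=0}^L(q_i-\frac12)^4$, $\rho=4$ and $\theta=\frac12$.

For these potentials, Young's inequality gives \eqref{COMP} if $\Theta_\ph$ is symmetric and positive semidefinite, $|\Theta_\sigma z|^2\le C\Theta_\ph z\cdot z$ for all $z$, and
\[
\Lambda_\ph=\Lambda'+\Theta_\ph\Lambda'',\qquad|\Lambda'|\le C(1+|q|+|s|^{2/\rho}),\qquad\Lambda''\text{ of linear growth}.
\]
This includes the truncated phase field sources of \cite[Sect.~2.1]{KS}, for which only quadratic growth of $\Psi$ is allowed there. It does not include every $\Lambda_\ph$ that grows linearly in $s$.

(c) Without a condition like \eqref{COMP}, solutions can blow up. Take $L=M=1$, $\Psi=1+q^4/4$, $N=s^2/2$ and $\Theta_\ph=-1$, and let all other sources vanish. The spatially constant solutions with $v=0$, $p=0$ and $\sigma=0$ then satisfy $\ph'=\ph^3$.
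\end{remark}

\subsection{Main results}
In case (III), write $K=\{q:\ell_j(q)\ge0\text{ for all }j\}$ with finitely many affine functions $\ell_j$, normalized by $|\nabla\ell_j|=1$. The smallest face containing $m\in K$ is
\[
F(m)=\{q\in K:\ \ell_j(q)=0\text{ whenever }\ell_j(m)=0\}.
\]
A $K$-valued function $u$ takes its values a.e.\ in $F(\bar u)$, because $\ell_j(u)\ge0$ has mean $\ell_j(\bar u)$. In cases (I) and (II), we put $F(m)=K$ for all $m$.

\begin{definition}[Weak solution to (MCHB)]\label{DEF}
We call $(\ph,\mu,\sigma,v,p)$ a weak solution if the following holds.
\begin{enumerate}
\item[(i)] We have $\ph(0)=\ph^0$, $\sigma(0)=\sigma^0$ and
\begin{gather*}
\ph\in H^1(0,T;(H^1)')\cap L^\infty(H^1)\cap L^4(H^2_\n),\qquad\Phi(\ph)\in L^\infty(L^1),\\
\sigma\in W^{1,4/3}(0,T;(H^1)')\cap L^\infty(L^2)\cap L^2(H^1),\qquad v\in L^2(H^1),\qquad p\in L^{4/3}(L^2).
\end{gather*}
\item[(ii)] The function $\mu:(0,T)\to H^1$ is measurable, $\nabla\mu\in L^2(Q)$ and $(\nabla\ph)^\top\mu\in L^2(L^{3/2})$. In cases (I) and (II), $\mu\in L^2(H^1)$. In case (III), $\mu\in L^2_{\rm loc}(\mathcal T;H^1)$ on the relatively open set $\mathcal T=\{t\in[0,T]:\bar\ph(t)\in\operatorname{int}K\}$.
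\item[(iii)] With $\omega=N_\sigma(\ph,\sigma)$, for a.e.\ $t$ and all $w,\zeta,z\in H^1$,
\begin{subequations}\label{WF}
\begin{align}
\Div v=S_v,\qquad\iO\T(\ph,v,p):\nabla w+\nu v\cdot w&=\iO\big((\nabla\ph)^\top\mu+(\nabla\sigma)^\top\omega\big)\cdot w,\label{WF:v}\\
\langle\partial_t\ph,\zeta\rangle+\iO(\nabla\ph)v\cdot\zeta+\CC\nabla\mu:\nabla\zeta&=\iO(R-\Theta_\ph\mu)\cdot\zeta,\label{WF:ph}\\
\langle\partial_t\sigma,z\rangle+\iO(\nabla\sigma)v\cdot z+\DD\nabla\omega:\nabla z&=\iO(Y+\Theta_\sigma\mu)\cdot z+\iG S_\Gamma\cdot z.\label{WF:s}
\end{align}
\end{subequations}
\item[(iv)] At a.e.\ point of $Q$, the function $\xi=\mu+\Delta\ph-\pi(\ph,\sigma)$ satisfies
\begin{equation}\label{WF:mu}
\Phi(b)\ge\Phi(\ph)+\xi\cdot(b-\ph)\quad\text{for all }b\in F(\bar\ph(t)).
\end{equation}
\end{enumerate}
\end{definition}

In cases (I) and (II), and for $t\in\mathcal T$ in case (III), condition \eqref{WF:mu} is exactly the inclusion \eqref{SYS:mu}. For $t\notin\mathcal T$, it is the same inclusion for the restriction of $\Phi$ to the face $F(\bar\ph(t))$. On the simplex, this restriction is the potential of the species that are present. The components of $\xi$ normal to the face act as Lagrange multipliers. Some such convention is needed, since the logarithmic potential has no subgradient on $\partial K$. All equations in \eqref{WF} remain in force at these times.

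\begin{theorem}[Existence of weak solutions to (MCHB)]\label{THM:B}
Assume {\bf A1}--{\bf A7}. Let $\ph^0\in H^1$ with $\Phi(\ph^0)\in L^1$, and let $\sigma^0\in L^2$. Then there is a weak solution on $[0,T]$ with
\begin{equation}\label{EST}
\begin{aligned}
&\|\ph\|_{L^\infty(H^1)\cap L^4(H^2)}+\|\partial_t\ph\|_{L^{8/5}((H^1)')}+\|\Phi(\ph)\|_{L^\infty(L^1)}+\|\sigma\|_{L^\infty(L^2)\cap L^2(H^1)}+\|\nabla\mu\|_{L^2(Q)}\\
&\quad+\|(\nabla\ph)^\top\mu\|_{L^2(L^{3/2})}+\|v\|_{L^2(Q)}+\|\sqrt{\eta(\ph)}\,\D v\|_{L^2(Q)}+\|p\|_{L^{4/3}(L^2)}\le C_B .
\end{aligned}
\end{equation}
In cases (I) and (II), also $\|\mu\|_{L^2(H^1)}\le C_B$. The constant $C_B$ depends on the viscosities only through $\eta_1$. Moreover:
\begin{enumerate}
\item[(a)] In case (III), for each $j$,
\begin{equation}\label{EXT}
\iO\nabla\ell_j\cdot R(\ph,\sigma)=0\quad\text{for a.e.\ $t$ with }\ell_j(\bar\ph(t))=0 .
\end{equation}
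In particular, $\mathcal T$ has full measure if $\nabla\ell_j\cdot R>0$ on $(K\cap\{\ell_j=0\})\times\R^M$ for every $j$.
\item[(b)] If $\Psi\in C^2(\R^L)$, $|\nabla^2\Psi(q)|\le C(1+|q|^4)$ and $\nabla^2N$ is bounded, then
\[
\ph\in L^2(H^3)\cap C([0,T];H^1),\qquad\nabla\Psi(\ph)\in L^4(L^2)\cap L^2(L^6).
\]
The norms in $L^2(H^3)$ and $L^4(L^2)\cap L^2(L^6)$ are bounded independently of $\eta_0$.
\end{enumerate}
\end{theorem}

By Remark~\ref{REM}(a) and assertion (b), this contains \cite[Thm.~3.5]{KS}. The bounds for traces and convection terms listed there follow from \eqref{INT} and H\"older's inequality.

\begin{theorem}[Darcy limit]\label{THM:D}
In the setting of Theorem~\ref{THM:B}, let $\eta_n,\lambda_n$ satisfy {\bf A5} for each $n$ and tend to zero uniformly. Let $(\ph_n,\mu_n,\sigma_n,v_n,p_n)$ be solutions given by that theorem. Then, along a subsequence,
\begin{gather*}
\ph_n\to\ph\ \text{ in }C([0,T];L^2)\cap L^2(H^1),\qquad\sigma_n\to\sigma\ \text{ in }L^2(Q)\text{ and in }C_{\rm weak}([0,T];L^2),\\
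\nabla\mu_n\wto\nabla\mu\ \text{ and }\ v_n\wto v\ \text{ in }L^2(Q),\qquad p_n\wto p\ \text{ in }L^{4/3}(L^2).
\end{gather*}
The limit satisfies \eqref{EST} without the viscous term, the initial conditions, $\Div v=S_v$, equation \eqref{WF:ph}, and parts (ii) and (iv) of Definition~\ref{DEF}. Darcy's law holds in the form
\begin{equation}\label{DARCY}
p\in L^1(W_0^{1,3/2}),\qquad\nabla p+\nu v=(\nabla\ph)^\top\mu+(\nabla\sigma)^\top\omega\quad\text{a.e.\ in }Q .
\end{equation}
There is an $\R^M$-valued Radon measure $\mathfrak m$ on $\overline\Sigma$ such that, for all $z\in C^1(\overline Q)$ with $z(T)=0$,
\begin{equation}\label{NUT}
\int_Q-\sigma\cdot\partial_tz+\DD\nabla\omega:\nabla z+\big((\nabla\sigma)v-Y-\Theta_\sigma\mu\big)\cdot z
=\iO\sigma^0\cdot z(0)+\int_\Sigma S_\Gamma\cdot z-\int_{\overline\Sigma}z\cdot\mathrm d\mathfrak m .
\end{equation}
Its total variation is at most $\liminf_n\|\nabla\sigma_n-\nabla\sigma\|_{L^2(Q)}\|v_n-v\|_{L^2(Q)}$.
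\end{theorem}

\noindent\textbf{Comment.}
The measure $\mathfrak m$ affects only the boundary condition for the nutrient. If it vanishes, the limit solves the full system (MCHD). We do not prove that it vanishes. Under the hypotheses of \cite{KS}, its vanishing is asserted by \cite[Thm.~3.7]{KS}. That proof infers weak convergence of $\Div(\sigma_n\otimes v_n)$ in $L^1(Q)$ from boundedness in $L^1(Q)$, which by itself does not exclude concentration at $\Gamma$. We have not been able to justify this step, and we neither use nor extend that assertion.

\section{Existence of weak solutions to (MCHB)}\label{SEC:B}

We first prove the compactness result for chemical potentials. It will be used for both theorems.

\begin{proposition}\label{PROP}
Let $(\ph_n,q_n,\sigma_n,\mu_n)$ be a sequence with the following properties.
\begin{enumerate}
\item[(1)] $\ph_n$ is bounded in $L^2(H^2_\n)$, $\ph_n\to\ph$ in $L^2(H^1)$, $\sigma_n\to\sigma$ in $L^2(Q)$, $q_n\in K$ a.e., and $q_n\to\ph$ in $C([0,T];L^2)$.
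\item[(2)] $\mu_n:(0,T)\to H^1$ is measurable, $\nabla\mu_n$ is bounded in $L^2(Q)$, and $(\nabla\ph_n)^\top\mu_n$ is bounded in $L^2(L^{3/2})$. In case (I), $\mu_n$ is bounded in $L^2(Q)$.
\item[(3)] The function $\xi_n=\mu_n+\Delta\ph_n-\pi(\ph_n,\sigma_n)$ satisfies, a.e.\ in $Q$,
\begin{equation}\label{SUB}
\Phi(b)\ge\Phi(q_n)+\xi_n\cdot(b-q_n)\quad\text{for all }b\in F(\bar q_n(t)).
\end{equation}
\item[(4)] In case (III), $(\nabla\ph_n)^\top\xi_n=\nabla Z_n$ for functions $Z_n\to\Phi(\ph)$ in $L^1(Q)$.
\end{enumerate}
Then there is a function $\mu$ satisfying parts (ii) and (iv) of Definition~\ref{DEF} such that, along a subsequence,
\[
\nabla\mu_n\wto\nabla\mu\ \text{ in }L^2(Q),\qquad(\nabla\ph_n)^\top\mu_n\wto(\nabla\ph)^\top\mu\ \text{ in }L^2(L^{3/2}).
\]
In cases (I) and (II), $\mu_n\wto\mu$ in $L^2(H^1)$, with a bound that depends on the sequence only through the bounds in (1) and (2).
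\end{proposition}

\begin{proof}
Put $h_n=\mu_n-\xi_n$. Then $h_n\wto h:=-\Delta\ph+\pi(\ph,\sigma)$ in $L^2(Q)$. We may assume that $\mu_n-\bar\mu_n$ converges weakly in $L^2(H^1)$ and that $q_n\to\ph$ a.e. In particular, $\xi_n-\bar\xi_n$ is bounded in $L^2(Q)$, and
\begin{equation}\label{OSC}
\iO\xi_n\cdot(q_n-\bar q_n)=\iO(\xi_n-\bar\xi_n)\cdot q_n\le C\|\xi_n-\bar\xi_n\| .
\end{equation}

\textbf{Step 1: Cases (I) and (II).}
In case (II), choose $b=\bar q_n+\xi_n/|\xi_n|$ in \eqref{SUB} wherever $\xi_n\ne0$. Since $\Phi$ is positive and locally bounded, this gives $|\xi_n|\le C+\xi_n\cdot(q_n-\bar q_n)$. By \eqref{OSC}, $\bar\xi_n$ is bounded in $L^2(0,T)$.

Thus, in both cases, a subsequence satisfies $\mu_n\wto\mu$ in $L^2(H^1)$ and $\xi_n\wto\xi=\mu-h$ in $L^2(Q)$. The limit of $(\nabla\ph_n)^\top\mu_n$ is identified by the strong convergence of $\nabla\ph_n$. For fixed $b\in K$, integrate \eqref{SUB} over any measurable subset of $Q$ and apply Fatou's lemma. This gives the inequality in \eqref{WF:mu} a.e.\ for this $b$. Letting $(b,\Phi(b))$ run through a countable dense subset of the graph of $\Phi|_K$ proves \eqref{WF:mu}.

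\textbf{Step 2: Case (III), a bound along each face.}
For a set $A$ of indices and $r\in\{1,\frac12,\frac13,\dots\}$, let
\[
I_{A,r}=\{t\in[0,T]:\ \ell_j(\bar\ph(t))=0\text{ for }j\in A,\ \ \ell_j(\bar\ph(t))\ge r\text{ for }j\notin A\}.
\]
These countably many compact sets cover $[0,T]$, and sets with different $A$ are disjoint. Let $P_A$ be the orthogonal projection onto $T_A=\{z\in\R^L:\nabla\ell_j\cdot z=0\text{ for all }j\in A\}$.

Fix a nonempty $I_{A,r}$. Let $n$ be so large that $|\bar q_n-\bar\ph|\le r/2$ on $[0,T]$. For $t\in I_{A,r}$ we then have
\begin{equation}\label{SLACK}
\ell_j(\bar q_n(t))\ge r/2\quad\text{for all }j\notin A .
\end{equation}
Adding a vector $z\in T_A$ with $|z|\le r/2$ to $\bar q_n(t)$ leaves $\ell_j$ unchanged for $j\in A$ and keeps it nonnegative for $j\notin A$. Hence $\bar q_n(t)+z\in F(\bar q_n(t))$. Inserting these points in \eqref{SUB} and maximizing over $z$, we get
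\[
\tfrac r2|P_A\xi_n|\le\max_K\Phi+\xi_n\cdot(q_n-\bar q_n)\quad\text{a.e.\ in }\Omega\times I_{A,r}.
\]
By \eqref{OSC}, the functions
\[
\xi_n'=\xi_n-\bar\xi_n+P_A\bar\xi_n
\]
are bounded in $L^2(\Omega\times I_{A,r})$ for large $n$.

Their definition does not involve $r$. So a diagonal subsequence converges weakly on every $\Omega\times I_{A,r}$ to a single measurable function $\xi$. Put $\mu=\xi+h$. Since $\xi_n'$ and $\xi_n$ differ by a function of time, $\mu_n-\bar\mu_n\wto\mu-\bar\mu$ in $L^2(H^1)$. Every compact subset of $\mathcal T$ lies in some $I_{\emptyset,r}$, and therefore $\mu\in L^2_{\rm loc}(\mathcal T;H^1)$.

\textbf{Step 3: Case (III), the inclusion.}
On a nonempty $I_{A,r}$, the face $F=F(\bar\ph(t))$ does not depend on $t$, and $\ph\in F$ a.e. Fix $b\in F$ with $\ell_j(b)>0$ for all $j\notin A$. Such points are dense in $F$.

Let $U\subset\Omega\times I_{A,r}$ be a measurable set on which $\ph\in F$ and $q_n\to\ph$ uniformly, and put
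\[
b_n=q_n+P_A(b-q_n).
\]
Since $b-\ph\in T_A$, we have $b_n\to b$ uniformly on $U$. Moreover, $\ell_j(b_n)=\ell_j(q_n)$ for $j\in A$, and $q_n\in F(\bar q_n(t))$ a.e. Together with \eqref{SLACK}, this shows that $b_n\in F(\bar q_n(t))$ a.e.\ on $U$ for large $n$. As $P_A\xi_n=P_A\xi_n'$, inequality \eqref{SUB} gives
\[
\int_U\Phi(b_n)\ge\int_U\Phi(q_n)+\xi_n'\cdot P_A(b-q_n).
\]
We pass to the limit using the continuity of $\Phi$ on $K$ and obtain
\[
\int_U\Phi(b)\ge\int_U\Phi(\ph)+\xi\cdot(b-\ph).
\]
By Egorov's theorem and the arbitrariness of $U$, the inequality between the integrands holds a.e.\ in $\Omega\times I_{A,r}$. A countable dense set of points $b$ now yields \eqref{WF:mu}.

\textbf{Step 4: Case (III), the capillary force.}
We have no bound for $\bar\xi_n-P_A\bar\xi_n$, so the force needs a separate argument. Let $G$ be a weak limit of $(\nabla\ph_n)^\top\mu_n$ in $L^2(L^{3/2})$. By (4),
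\[
(\nabla\ph_n)^\top\mu_n=(\nabla\ph_n)^\top h_n+\nabla Z_n\to(\nabla\ph)^\top h+\nabla[\Phi(\ph)]\quad\text{in }\mathcal D'(Q).
\]
Thus $G=(\nabla\ph)^\top h+\nabla[\Phi(\ph)]$ in $\mathcal D'(\Omega)$ for a.e.\ $t$. For fixed $t$, apply Lemma~\ref{LEM:CH} to the function that equals $\Phi$ on $F(\bar\ph(t))$ and $\infty$ elsewhere. By \eqref{WF:mu}, it gives $\nabla[\Phi(\ph)]=(\nabla\ph)^\top\xi$. Hence $G=(\nabla\ph)^\top\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:B}]
We use a Galerkin index $k$ and a regularization parameter $\alpha$. Constants $c,c_1,C$ are independent of $k$ and $\alpha$, and depend on the viscosities only through $\eta_1$. Constants $C_\alpha$ may also depend on $\alpha$.

\textbf{Step 1: The regularized problem and its Faedo--Galerkin scheme.}
Problem $(P_\alpha)$ consists of the initial conditions and \eqref{WF}, with three changes.
\begin{itemize}
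\item The chemical potential is $\mu=-\Delta\ph+\nabla\Phi_\alpha(\ph)+\pi(\ph,\sigma)$, with $\partial_\n\ph=0$.
\item In the viscosities, mobilities and sources, including $R$ and $Y$, the argument $\ph$ is replaced by $J_\alpha\ph\in K$. We keep $\omega=N_\sigma(\ph,\sigma)$.
\item The term $\sqrt\alpha\iO\mu\cdot\zeta$ is added to the left-hand side of \eqref{WF:ph}.
\end{itemize}

We first check that the regularized energy is coercive. Let $W=\Pi+N$ and $b=J_\alpha q$. Since $\nabla W$ has linear growth,
\[
|W(q,s)-W(b,s)|\le\tfrac{c_0}2(|b|^2+|s|^2)+C(1+|q-b|^2).
\]
Applying \eqref{COER} at $(b,s)$, we find
\[
\Phi_\alpha(q)+W(q,s)\ge\tfrac{c_0}2(|b|^2+|s|^2)+\big(\tfrac1{2\alpha}-C\big)|q-b|^2-C .
\]
Also, $|W|\le C(1+|q|^2+|s|^2)$. Hence there is a constant $C_*$ such that, for all small $\alpha$,
\begin{equation}\label{EA}
e_\alpha(q,s):=\Phi_\alpha(q)+W(q,s)+C_*\ge c\big(1+\Phi_\alpha(q)+|q|^2+|s|^2\big).
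\end{equation}
We write $E=\iO\frac12|\nabla\ph|^2+e_\alpha(\ph,\sigma)$. Its value $E^0$ at $(\ph^0,\sigma^0)$ is at most $C$, because $\Phi_\alpha\le\Phi$.

By {\bf A3}, the map $N_\sigma(q,\cdot)$ is a diffeomorphism of $\R^M$. Its inverse $\mathfrak s(q,\cdot)$ is $C^1$ and globally Lipschitz in both variables. Let $V_k$ be the span of the first $k$ Neumann eigenfunctions, taken componentwise. The $L^2$ projection $\PP_k$ onto $V_k$ is also a contraction in $H^1$. We look for $\ph_k(t),\omega_k(t)\in V_k$ and set
\[
\sigma_k=\mathfrak s(\ph_k,\omega_k),\qquad\mu_k=-\Delta\ph_k+\PP_k\big(\nabla\Phi_\alpha(\ph_k)+\pi(\ph_k,\sigma_k)\big).
\]
Lemma~\ref{LEM:BR} determines $(v_k,p_k)$ from the regularized equation \eqref{WF:v}. We impose the regularized equations \eqref{WF:ph} and \eqref{WF:s} for $\zeta,z\in V_k$, with
\[
\ph_k(0)=\PP_k\ph^0,\qquad\omega_k(0)=\PP_kN_\sigma(\ph^0,\sigma^0).
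\]

We have $\partial_t\sigma_k=N_{\sigma\sigma}^{-1}(\partial_t\omega_k-N_{\sigma\ph}\partial_t\ph_k)$, and $N_{\sigma\sigma}^{-1}$ is positive definite. The equations can therefore be solved first for $\partial_t\ph_k$ and then for $\partial_t\omega_k$. The resulting system of ordinary differential equations has a continuous right-hand side, so Peano's theorem gives a local $C^1$ solution. Note that $\ph_k(0)\to\ph^0$ in $H^1$ and $\sigma_k(0)\to\sigma^0$ in $L^2$. Thus the discrete energies satisfy $E_k(0)\to E^0$.

\textbf{Step 2: The discrete energy inequality.}
We omit the index $k$. Let $u=\mathcal BS_v(J_\alpha\ph,\sigma)$, so that $\|u\|_{H^1}+\|u\|_{L^\infty}\le C$ and $\Div(v-u)=0$. We have $E'=\iO\mu\cdot\partial_t\ph+\omega\cdot\partial_t\sigma$. Testing with $w=v-u$, $\zeta=\mu$ and $z=\omega$ and adding gives
\begin{align*}
&E'+\iO\CC\nabla\mu:\nabla\mu+\DD\nabla\omega:\nabla\omega+2\eta|\D v|^2+\nu|v|^2+\sqrt\alpha|\mu|^2\\
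&\qquad=\iO\mathcal G+\iO\big(Y-(\nabla\sigma)u\big)\cdot\omega+\iO\big(2\eta\D v:\D u+\nu v\cdot u\big)+\iG S_\Gamma\cdot\omega,
\end{align*}
where
\[
\mathcal G=(R-\Theta_\ph\mu)\cdot\mu+\Theta_\sigma\mu\cdot\omega-\mu\cdot(\nabla\ph)u .
\]

By \eqref{EA}, the squared $L^2$ norms of $R$, $Y$, $\pi$ and $\omega$ are at most $CE$. Since $\mathfrak s$ is Lipschitz,
\[
|\nabla\sigma|\le C(|\nabla\ph|+|\nabla\omega|),\qquad|S_\Gamma|\le C(1+|\ph|+|\omega|).
\]
By \eqref{INT}, the boundary integral is at most $C(E+E^{1/2}\|\nabla\omega\|)$. Put
\[
\mathcal H=\|\nabla\mu\|^2+\|\nabla\omega\|^2+\|\sqrt\eta\,\D v\|^2+\|v\|^2+\sqrt\alpha\|\mu\|^2 .
\]
Young's inequality then yields
\begin{equation}\label{EN:k}
E'+c_1\mathcal H\le CE+\iO\mathcal G .
\end{equation}

\textbf{Step 3: The limit $k\to\infty$.}
Fix $\alpha$. Testing the definition of $\mu_k$ with $\mu_k$ gives
\begin{equation}\label{MU2}
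\|\mu_k\|^2=\iO\nabla\ph_k:\nabla\mu_k+\big(\nabla\Phi_\alpha(\ph_k)+\pi(\ph_k,\sigma_k)\big)\cdot\mu_k .
\end{equation}
Thus $\|\mu_k\|^2\le2\|\nabla\ph_k\|\|\nabla\mu_k\|+C_\alpha E_k$, and
\[
\iO\mathcal G_k\le C(E_k+\|\mu_k\|^2)\le\tfrac{c_1}2\|\nabla\mu_k\|^2+C_\alpha E_k .
\]
By \eqref{EN:k} and Gronwall's lemma, the discrete solutions extend to $[0,T]$. Uniformly in $k$, with bounds depending on $\alpha$ and $\eta_0$:
\begin{itemize}
\item $\mu_k$ and $v_k$ are bounded in $L^2(H^1)$, and $\sigma_k$ and $\omega_k$ in $L^\infty(L^2)\cap L^2(H^1)$;
\item $\ph_k$ is bounded in $L^\infty(H^1)$ and, by the definition of $\mu_k$, in $L^2(H^2_\n)$;
\item $p_k$ is bounded in $L^{4/3}(L^2)$.
\end{itemize}
The last bound follows from \eqref{PRESS}, \eqref{INT} and
\begin{equation}\label{FORCE}
\|(\nabla\ph)^\top\mu+(\nabla\sigma)^\top\omega\|_{(H^1)'}\le C\big(\|(\nabla\ph)^\top\mu\|_{L^{3/2}}+\|\nabla\sigma\|\|\omega\|_{L^3}\big).
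\end{equation}
Using $\|(\nabla\ph_k)v_k\|_{L^{3/2}}\le\|\nabla\ph_k\|\|v_k\|_{L^6}$ and \eqref{CONV} in the equations, we also bound $\partial_t\ph_k$ in $L^2((H^1)')$ and $\partial_t\PP_k\sigma_k$ in $L^{4/3}((H^1)')$.

We pass to a subsequence that converges weakly or weakly-$*$ in these spaces. The Aubin--Lions--Simon lemma gives $\ph_k\to\ph$ in $C([0,T];L^2)\cap L^2(H^1)$ and strong convergence of $\PP_k\sigma_k$ in $L^2(Q)$. The Neumann eigenvalues tend to infinity, so the $L^2(H^1)$ bound implies $\sigma_k-\PP_k\sigma_k\to0$ in $L^2(Q)$. In view of \eqref{INT}, we conclude that
\begin{equation}\label{STRONG}
(J_\alpha\ph_k,\sigma_k,\omega_k)\to(J_\alpha\ph,\sigma,N_\sigma(\ph,\sigma))\quad\text{in }L^2(Q)\text{ and }L^2(\Sigma),
\end{equation}
and a.e.\ after a further extraction.

Hence all bounded coefficients converge boundedly a.e., and all coefficients of linear growth converge in $L^2$. We integrate the equations against smooth test functions, with values in a fixed $V_j$ for the two evolution equations, and move the time derivatives onto the test functions. After applying \eqref{IBP} to $(\nabla\sigma_k)v_k$, every term contains at most one factor that converges only weakly. So we can pass to the limit. By density and \eqref{CONV}, the limit solves $(P_\alpha)$.

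Finally, integrate \eqref{MU2} in time. The right-hand side converges to the same expression for the limit, which equals $\|\mu\|_{L^2(Q)}^2$. Hence $\mu_k\to\mu$ strongly in $L^2(Q)$. The fields $u_k$ are uniformly bounded and converge to $u$ in $L^2(Q)$, so $\mathcal G_k\to\mathcal G$ in $L^1(Q)$. Also, $E_k\to E$ in $L^1(0,T)$. By weak lower semicontinuity, \eqref{EN:k} becomes
\begin{equation}\label{EN}
E(t)+c_1\int_0^t\mathcal H\le E^0+\int_0^t\Big(CE+\iO\mathcal G\Big)\quad\text{for a.e.\ }t .
\end{equation}

\textbf{Step 4: A priori estimates independent of $\alpha$.}
For the solution of $(P_\alpha)$, put
\[
q=J_\alpha\ph,\qquad\xi=\nabla\Phi_\alpha(\ph)\in\partial\Phi(q),\qquad h=\mu-\xi=-\Delta\ph+\pi(\ph,\sigma),\qquad y=\Phi_\alpha(\ph)^{1/2}.
\]

\emph{Step 4.1: An elliptic estimate.}
Multiplying the equation for $\mu$ by $-\Delta\ph$ and using Young's inequality gives
\[
\|\Delta\ph\|^2+2\iO\nabla\xi:\nabla\ph\le2\|\nabla\mu\|\|\nabla\ph\|+\|\pi\|^2 .
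\]
The integrand on the left is nonnegative by convexity. Hence
\begin{equation}\label{ELL}
\|\ph\|_{H^2}^2+\|h\|^2\le C\big(E+E^{1/2}\|\nabla\mu\|\big).
\end{equation}
In cases (II) and (III), Lemma~\ref{LEM:POW} and \eqref{EA} give in addition
\begin{equation}\label{ELL:y}
\|y\|_{H^1}^2\le C\big(E+E^{1/2}\|\nabla\mu\|\big),\qquad(\nabla\ph)^\top\mu=(\nabla\ph)^\top h+2y\nabla y .
\end{equation}

\emph{Step 4.2: The energy estimate.}
In case (I), Young's inequality gives $\iO\mathcal G\le-\frac{\kappa_0}2\|\mu\|^2+CE$.

In cases (II) and (III), we insert $\mu=\xi+h$ in the first two terms of $\mathcal G$. The mixed terms containing $\xi$ are $-\Theta_\ph\xi\cdot h$, $-\Theta_\ph^\top\xi\cdot h$ and $\Theta_\sigma\xi\cdot\omega$. By Young's inequality, \eqref{COMP} at $(q,\sigma)$, and $\Phi(q)\le\Phi_\alpha(\ph)$,
\begin{align*}
(R-\Theta_\ph\mu)\cdot\mu+\Theta_\sigma\mu\cdot\omega
&\le(R-\Theta_\ph\xi)\cdot\xi+\kappa\big(|\Theta_\ph\xi|^2+|\Theta_\ph^\top\xi|^2+|\Theta_\sigma\xi|^2\big)\\
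&\qquad+C\big(|R|^2+|\omega|^2+|h|^2\big)\\
&\le C\big(e_\alpha(\ph,\sigma)+|h|^2\big).
\end{align*}
For the last term of $\mathcal G$, the identity in \eqref{ELL:y} gives
\[
\Big|\iO\mu\cdot(\nabla\ph)u\Big|\le C\big(\|\nabla\ph\|\|h\|+\|y\|\|\nabla y\|\big).
\]
Using \eqref{ELL} and \eqref{ELL:y}, we arrive at
\[
\iO\mathcal G\le C\big(E+E^{1/2}\|\nabla\mu\|\big)\le\tfrac{c_1}2\|\nabla\mu\|^2+CE .
\]

In all three cases, \eqref{EN} and Gronwall's lemma now yield
\begin{equation}\label{UNI}
\|E\|_{L^\infty(0,T)}+\int_0^T\mathcal H\le C .
\end{equation}
In case (I) we also obtain $\|\mu\|_{L^2(H^1)}\le C$.

\emph{Step 4.3: The force, the pressure and the time derivatives.}
By \eqref{UNI}, $\sigma$ and $\omega$ are bounded in $L^\infty(L^2)\cap L^2(H^1)$. By \eqref{ELL}, $\ph$ is bounded in $L^4(H^2)$ and $h$ in $L^4(L^2)$. In cases (II) and (III), $y$ is bounded in $L^4(H^1)$, and
\[
\|(\nabla\ph)^\top\mu\|_{L^{3/2}}\le\|\nabla\ph\|_{L^6}\|h\|+2\|y\|_{L^6}\|\nabla y\| .
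\]
In case (I) we use $\|(\nabla\ph)^\top\mu\|_{L^{3/2}}\le\|\nabla\ph\|\|\mu\|_{L^6}$ instead. So $(\nabla\ph)^\top\mu$ is always bounded in $L^2(L^{3/2})$. Then \eqref{PRESS} and \eqref{FORCE} bound $p$ in $L^{4/3}(L^2)$.

By \eqref{INT}, $\nabla\ph$ is bounded in $L^8(L^3)$. Hence $(\nabla\ph)v$ is bounded in $L^{8/5}(L^{6/5})$ and $\partial_t\ph$ in $L^{8/5}((H^1)')$. This proves \eqref{EST} for the solutions of $(P_\alpha)$, with $\Phi(q)$ and $\eta(q)$ in place of $\Phi(\ph)$ and $\eta(\ph)$.

With constants that depend on $\eta_0$ but not on $\alpha$, we also bound $v$ in $L^2(H^1)$, $\partial_t\ph$ in $L^2((H^1)')$ and $\partial_t\sigma$ in $L^{4/3}((H^1)')$, as in Step~3.

\textbf{Step 5: Convergence to a weak solution.}
We restore the index $\alpha$ and let $\alpha\to0$ along a sequence. For a subsequence, $\ph_\alpha$, $\sigma_\alpha$, $v_\alpha$ and $p_\alpha$ converge weakly or weakly-$*$ in the spaces of Step~4. Moreover, $\ph_\alpha\to\ph$ in $C([0,T];L^2)\cap L^2(H^1)$ and $\sigma_\alpha\to\sigma$ in $L^2(Q)$. By \eqref{YOS} and \eqref{UNI},
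\[
\sup_t\|q_\alpha-\ph_\alpha\|^2\le C\alpha .
\]
Thus $q_\alpha\to\ph$ in $C([0,T];L^2)$, and Fatou's lemma bounds $\Phi(\ph)$ in $L^\infty(L^1)$. Since $q_\alpha$ is bounded in $L^\infty(H^1)$, the analogue of \eqref{STRONG} holds for $(q_\alpha,\sigma_\alpha,\omega_\alpha)$.

Hypotheses (1)--(3) of Proposition~\ref{PROP} are now verified. For (4), we take
\[
Z_\alpha=\Phi_\alpha(\ph_\alpha)=\Phi(q_\alpha)+\tfrac\alpha2|\xi_\alpha|^2 .
\]
In case (III), $\Phi(q_\alpha)\to\Phi(\ph)$ in $L^1(Q)$ by bounded convergence. The term added in $(P_\alpha)$ provides the bound $\sqrt\alpha\|\mu_\alpha\|_{L^2(Q)}^2\le C$, so
\[
\alpha\|\xi_\alpha\|_{L^2(Q)}^2\le2\alpha\big(\|\mu_\alpha\|_{L^2(Q)}^2+\|h_\alpha\|_{L^2(Q)}^2\big)\le C\sqrt\alpha .
\]
This proves (4). The same bound shows that $\sqrt\alpha\,\mu_\alpha\to0$ in $L^2(Q)$.

The proposition gives a function $\mu$ satisfying parts (ii) and (iv) of Definition~\ref{DEF}, and it identifies the limits of $\nabla\mu_\alpha$ and of the capillary force. The terms $\Theta_\ph\mu_\alpha$ and $\Theta_\sigma\mu_\alpha$ converge weakly to $\Theta_\ph\mu$ and $\Theta_\sigma\mu$ in cases (I) and (II), and they vanish in case (III). All other terms pass to the limit as in Step~3. We obtain a weak solution, and the asserted bounds follow by weak lower semicontinuity.

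\textbf{Step 6: Further properties.}
(a) The function $\ell_j(\bar\ph)$ is absolutely continuous, so its derivative vanishes a.e.\ on its zero set. At times in this set, $\ell_j(\ph)=0$ a.e.\ in $\Omega$, and therefore $\nabla\ell_j\cdot(\nabla\ph)v=0$. Testing \eqref{WF:ph} with the constant vector $\nabla\ell_j$ gives \eqref{EXT}. Under the strict sign condition, the integrand in \eqref{EXT} is positive at these times. The zero set must then have measure zero.

(b) Here $\xi+\nabla\Pi(\ph)=\nabla\Psi(\ph)$. Agmon's inequality $\|\ph\|_{L^\infty}^2\le C\|\ph\|_{H^1}\|\ph\|_{H^2}$ and \eqref{EST} bound $\ph$ in $L^8(L^\infty)$. Furthermore,
\[
\|\nabla\Psi(\ph)\|\le C\big(1+\|\ph\|_{L^\infty}^2\|\ph\|_{L^6}^3\big),\qquad
\|\nabla^2\Psi(\ph)\nabla\ph\|\le C\big(1+\|\ph\|_{L^\infty}^4\big)\|\nabla\ph\| .
\]
Thus $\nabla\Psi(\ph)$ is bounded in $L^4(L^2)\cap L^2(H^1)$. Since $N_\ph$ is Lipschitz, $\Delta\ph=\nabla\Psi(\ph)+N_\ph(\ph,\sigma)-\mu$ is bounded in $L^2(H^1)$, and so $\ph$ is bounded in $L^2(H^3)$. Together with $\partial_t\ph\in L^2((H^1)')$, the Lions--Magenes lemma for the triple $H^3\cap H^2_\n\subset H^1\subset(H^1)'$ gives $\ph\in C([0,T];H^1)$.
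\end{proof}

\section{The Darcy limit}\label{SEC:D}

\begin{proof}[Proof of Theorem~\ref{THM:D}]
\textbf{Step 1: Uniform estimates and compactness.}
The viscosities have a common upper bound, so the estimates of Theorem~\ref{THM:B} are uniform in $n$. In particular, $(\nabla\sigma_n)v_n$ is bounded in $L^1(Q)$, and \eqref{WF:s} bounds $\partial_t\sigma_n$ in $L^1((W^{1,4})')$. The Aubin--Lions--Simon lemma gives the stated strong convergences of $\ph_n$ and $\sigma_n$. By \eqref{INT}, $(\ph_n,\sigma_n,\omega_n)$ also converges in $L^2(\Sigma)$.

For $z\in C_c^\infty(\Omega)$, equations \eqref{WF:s} and \eqref{IBP} bound $t\mapsto\iO\sigma_n\cdot z$ in $H^1(0,T)$. With the bound in $L^\infty(L^2)$, this gives convergence in $C_{\rm weak}([0,T];L^2)$. Hence both initial conditions are preserved.

We apply Proposition~\ref{PROP} with $q_n=\ph_n$. Its hypothesis (3) is \eqref{WF:mu}. Hypothesis (4) holds with $Z_n=\Phi(\ph_n)$, by Lemma~\ref{LEM:CH} applied on the face $F(\bar\ph_n(t))$ and by bounded convergence. We obtain $\mu$ with properties (ii) and (iv) of Definition~\ref{DEF}, together with the convergence of $\nabla\mu_n$ and of the capillary force. The estimate for the limit follows by lower semicontinuity.

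\textbf{Step 2: The phase field equation and Darcy's law.}
Since $\nabla\ph_n$ converges strongly in $L^2(Q)$, we can pass to the limit in \eqref{WF:ph} and in $\Div v_n=S_v(\ph_n,\sigma_n)$ as before. The viscous stresses satisfy
\[
\|2\eta_n\D v_n+\lambda_n(\Div v_n)I\|_{L^2(Q)}\le C\big((\sup\eta_n)^{1/2}+\sup\lambda_n\big)\to0 .
\]
Put $f=(\nabla\ph)^\top\mu+(\nabla\sigma)^\top\omega\in L^1(L^{3/2})$. Then \eqref{WF:v} becomes
\[
\iO-p\Div w+\nu v\cdot w=\iO f\cdot w\quad\text{for all $w\in H^1$ and a.e.\ $t$}.
\]
Compactly supported test functions give $\nabla p=f-\nu v\in L^1(L^{3/2})$. General smooth test functions then give $\iG p\,w\cdot\n=0$, so the trace of $p$ vanishes. This proves \eqref{DARCY}.

\textbf{Step 3: The nutrient equation.}
The sequence $(\nabla\sigma_n)v_n-(\nabla\sigma)v$ is bounded in $L^1(Q)$. A subsequence converges weakly-$*$ to a Radon measure $\mathfrak m$ on $\overline Q$. If $z\in C^1(\overline Q)$ vanishes near $\overline\Sigma$, then
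\begin{align*}
\int_Q(\nabla\sigma_n)v_n\cdot z&=-\int_Q\big(\sigma_n\cdot(\nabla z)v_n+(\sigma_n\cdot z)\Div v_n\big)\\
&\to-\int_Q\big(\sigma\cdot(\nabla z)v+(\sigma\cdot z)\Div v\big)=\int_Q(\nabla\sigma)v\cdot z .
\end{align*}
Thus $\mathfrak m$ is supported in $\overline\Sigma$. All other terms of the time-integrated equation \eqref{WF:s} converge as before, which proves \eqref{NUT}.

Finally, the difference between $(\nabla\sigma_n)v_n-(\nabla\sigma)v$ and $(\nabla\sigma_n-\nabla\sigma)(v_n-v)$ tends to zero weakly in $L^1(Q)$. The bound on the total variation of $\mathfrak m$ therefore follows from the Cauchy--Schwarz inequality and weak-$*$ lower semicontinuity.
\end{proof}

\end{document}
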